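\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ergodicity breaking in the open TASEP with weak bulk reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the totally asymmetric simple exclusion process on $N$ sites with two reservoirs and local reactions of rate $1/N$. R\'akos, Paessens and Sch\"utz predicted in 2003 that the reaction $A\varnothing A\rightleftharpoons AAA$ breaks ergodicity: for suitable boundary rates there are two macroscopic states, each with a lifetime exponential in $N$. We prove this prediction and determine exactly the boundary rates for which it holds. More generally, for any local reaction whose mean at density $1/2$ is nonzero, we prove that the local minima of an explicit effective potential for the shock are metastable and that they carry the stationary measure. The reaction need not be attractive.
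\end{abstract}

\maketitle

\section{Introduction}

The bulk density of a driven lattice gas on a segment is selected by its boundaries. For the totally asymmetric simple exclusion process (TASEP), the selection can be understood through the motion of a shock between the densities imposed by the two reservoirs \cite{KSKS}. The shock has constant velocity, so away from the coexistence line it is pushed to one end, and the initial condition is forgotten. A rigorous theory for attractive conservative systems was given by Bahadoran \cite{Bah}. It combines the coupling method of Rezakhanlou \cite{Rez} with the boundary conditions of \cite{BLN,Otto}.

If particles are also created and destroyed in the bulk, at a rate inversely proportional to the length, the velocity of the shock depends on its position. For Langmuir kinetics, in which a site ignores its neighbours, this can localize the shock \cite{PFF,PRWKS,EJS}. R\'akos, Paessens and Sch\"utz \cite{RPS} found a different effect in the following model on $\{1,\dots,N\}$:
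\begin{itemize}
\item (\emph{transport}) particles jump to an empty right neighbour at rate $1$, enter at site $1$ at rate $\alpha$, and leave from site $N$ at rate $\beta$;
\item (\emph{reaction}) a site whose two neighbours are occupied gains a particle at rate $\Omega_a/N$ and loses one at rate $\Omega_d/N$.
\end{itemize}
They modelled the shock as a random walk in an effective potential and observed that this potential can have two wells. On that basis, supported by simulations, they predicted hysteresis and two states with lifetimes exponential in $N$. The picture was extended to other reactions in \cite{RP}. It gives a simple mechanism for ergodicity breaking in one dimension, with one species and no conserved quantity. To our knowledge it has not been proved.

The closest rigorous results are of two kinds. Xu and Zhao \cite{XZ} derived the hydrodynamic limit of asymmetric exclusion on a segment with a source that is affine in the density. This concerns bounded macroscopic times. Exponential lifetimes are known for fast \emph{symmetric} exclusion superposed with a bistable reaction \cite{FLT,Tsu}, where a large deviation principle is available. In the model of \cite{RPS} the reaction has only one stable density, and bistability comes from its interplay with the drift and the boundaries.

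In this article we prove the prediction, within a result for general local reactions.
\begin{enumerate}[(i)]
\item Each local minimum of the effective potential traps the system for an exponentially long time (Theorem \ref{thm:meta}).
\item The stationary measure concentrates on these minima, up to an exponentially small error (Theorem \ref{thm:stat}).
\item For the model of \cite{RPS} with $\Omega_a>\Omega_d$, we find the number of minima for all boundary rates. Two minima occur for some boundary rates if and only if $\Omega_a>3\Omega_d$ (Theorem \ref{thm:RPS}).
\end{enumerate}

The stationary measure is not explicit, and the move $AAA\to A\varnothing A$ destroys attractiveness. The usual microscopic entropy inequality, which counts the positive discrepancies between the process and a stationary TASEP, then gives the wrong source term. Indeed, a reaction can create a discrepancy that is annihilated almost at once. We count instead \emph{consecutive pairs} of positive discrepancies. Annihilations still decrease this quantity, and reactions change it by exactly the right amount. We deduce that every event of probability $e^{-o(N)}$ contains trajectories close to an entropy solution, and this is all the information on large deviations that we need. We then show that every entropy solution reduces to a single shock after a fixed time. This step uses the generalized characteristics of Dafermos \cite{Daf77}, which were applied to the long-time behaviour of balance laws on an interval by Mascia and Terracina \cite{MT}.

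Section \ref{sec:model} contains the model and the results. Section \ref{sec:prelim} gives the microscopic estimates, and Section \ref{sec:shock} describes the entropy solutions. Theorems \ref{thm:meta} and \ref{thm:stat} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:RPS} in Section \ref{sec:RPS}.

\section{Model, notation and results}\label{sec:model}

\subsection{Exclusion process with reservoirs and reactions}
Fix $\alpha,\beta\in(0,1)$ and a function $r\ge0$ on $\{0,1\}^\Z$ that depends only on the sites of $[-R,R]$. Put $r_*=\max r$. We speed up time by $N$ and consider the process $(\eta_t)$ on $\{0,1\}^N$ with generator
\begin{align*}
\mathcal L_Nf(\eta)={}&N\sum_{i=1}^{N-1}\eta(i)(1-\eta(i+1))\big[f(\eta^{i,i+1})-f(\eta)\big]
+\sum_{R<i\le N-R}r(\tau_i\eta)\big[f(\eta^{(i)})-f(\eta)\big]\\
&+N\alpha(1-\eta(1))\big[f(\eta^{(1)})-f(\eta)\big]+N\beta\eta(N)\big[f(\eta^{(N)})-f(\eta)\big].
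\end{align*}
Here $\tau_i$ is the shift, $\eta^{i,i+1}$ exchanges two sites, and $\eta^{(i)}$ flips site $i$. We write $\Prob_\eta$, or $\Prob_\eta^\alpha$, for the law of the process started from $\eta$. The empty configuration can be reached from every state, so there is a unique stationary measure $\pi_N^\alpha$. We write $t_{\rm mix}$ for the total variation mixing time.

Let $\nu_\rho$ be the Bernoulli product measure of density $\rho$, and set
\[
F(\rho)=\rho(1-\rho),\qquad S(\rho)=\int r(\eta)\,(1-2\eta(0))\,d\nu_\rho .
\]
The function $S$ is a polynomial with $S(0)\ge0\ge S(1)$. Let $L$ be its Lipschitz constant on $[0,1]$. We assume throughout that
\begin{equation}\label{H1}\tag{H1}
S(1/2)>0 .
\end{equation}
The case $S(1/2)<0$ reduces to this one by exchanging particles with holes and reflecting space.

A \emph{profile} is a measurable function from $[0,1]$ to $[0,1]$. We identify $\eta$ with the profile $x\mapsto\eta(\lceil Nx\rceil)$, and we use the distance
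\[
d(\rho,\rho')=\max_{0\le x\le1}\Big|\int_0^x(\rho-\rho')\Big|,
\]
which induces weak convergence.

\subsection{Entropy solutions and phases}
The effective boundary densities are
\[
a=\min(\alpha,1/2),\qquad b=\max(1-\beta,1/2).
\]
We use the formulation of the boundary conditions from \cite{Otto,Vov}. As usual, $z^\pm=\max(\pm z,0)$.

\begin{definition}\label{def:ent}
An \emph{entropy solution} of $u_t+F(u)_x=S(u)$ is a $d$-continuous path of profiles $(u(t))_{t\ge0}$ such that, for both signs, all $k\in[0,1]$, and all compactly supported Lipschitz functions $\varphi\ge0$ on $[0,\infty)\times[0,1]$,
\begin{multline}\label{ent}
\iint\Big\{(u-k)^\pm\big[\varphi_t+(1-u-k)\varphi_x\big]\pm\one_{\{\pm(u-k)>0\}}S(u)\varphi\Big\}\,dx\,dt
+\int(u(0,x)-k)^\pm\varphi(0,x)\,dx\\
+\int\big\{(a-k)^\pm\varphi(t,0)+(b-k)^\pm\varphi(t,1)\big\}\,dt\ge0 .
\end{multline}
\end{definition}

The characteristics of this equation solve
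\begin{equation}\label{char}
\gamma'=1-2\zeta,\qquad \zeta'=S(\zeta).
\end{equation}
By \eqref{H1}, the orbit issued from $(\gamma,\zeta)=(1,b)$ has $\zeta>1/2$ at positive times. It moves to the left and describes the graph of a function $\rho_+$ on $[0,1]$. Follow the orbit issued from $(0,a)$ until $\gamma=1$ or $\zeta=1/2$. It describes the graph of a function $\rho_-$ on an interval $X=[0,x_*]$, where $x_*=0$ if $a=1/2$. We put $\rho_-=1/2$ on $(x_*,1]$.

Both functions are monotone and absolutely continuous, and $\rho_-\le1/2\le\rho_+$. They solve $F(\rho)'=S(\rho)$, on $(0,x_*)$ and on $(0,1)$ respectively. For $y\in X$ define the shock profile and the shock velocity
\[
\rho^y=\rho_-\one_{[0,y)}+\rho_+\one_{(y,1]},\qquad v(y)=1-\rho_-(y)-\rho_+(y).
\]
Note that $v(x_*)<0$ if $x_*<1$. Our second assumption, which only excludes degenerate cases, is
\begin{equation}\label{H2}\tag{H2}
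v\text{ has finitely many zeros in }X .
\end{equation}

\begin{definition}
The set $\cE$ of \emph{equilibria} consists of the zeros of $v$ in $X$, together with $0$ if $v(0)<0$, and with $1$ if $x_*=1$ and $v(1)>0$. The set $\cP\subset\cE$ of \emph{phases} consists of the local minimizers on $X$ of $y\mapsto-\int_0^yv$.
\end{definition}

The effective potential of \cite{RPS} has derivative $\log(F(\rho_-)/F(\rho_+))$, which has the sign of $-v$. The phases are therefore its local minima.

\subsection{Main results}

\begin{theorem}[Metastability]\label{thm:meta}
Assume \eqref{H1} and \eqref{H2}. Let $s\in\cP$ and $\eps>0$. There are $\delta,c,C,T>0$ such that the following statements hold for all large $N$.
\begin{enumerate}[(i)]
\item If $d(\eta,\rho^s)\le\delta$, then
\[
\Prob_\eta\Big(\sup_{0\le t\le e^{cN}}d(\eta_t,\rho^s)>\eps\Big)\le e^{-cN}.
\]
\item The same bound holds, with the supremum over $T\le t\le e^{cN}$, in each of these cases: $\eta$ is empty and $s=\max\cE$; $\eta$ is full and $s=\min\cE$; $\eta$ is arbitrary and $\cE=\{s\}$.
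\item If there are at least two phases, then $e^{cN}\le t_{\rm mix}\le e^{CN}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Stationary measure]\label{thm:stat}
Assume \eqref{H1} and \eqref{H2}, and let $\eps>0$. There are $\theta,c>0$ such that, for all large $N$ and all $\alpha'$ with $|\alpha'-\alpha|\le\theta$,
\[
\pi_N^{\alpha'}\Big(\min_{s\in\cP}d(\eta,\rho^s)>\eps\Big)\le e^{-cN}.
\]
Here $\cP$ and $\rho^s$ are those of the entry rate $\alpha$.
\end{theorem}

The model of \cite{RPS} is given by
\begin{equation}\label{RPS}
r(\eta)=\eta(-1)\eta(1)\big[\Omega_a(1-\eta(0))+\Omega_d\eta(0)\big].
\end{equation}
Then $S(\rho)=(\Omega_a+\Omega_d)\rho^2(K-\rho)$ with $K=\Omega_a/(\Omega_a+\Omega_d)$, and \eqref{H1} means $\Omega_a>\Omega_d$. The function
\[
G(\rho)=-\frac1{\Omega_a\rho}+\frac{\Omega_a-\Omega_d}{\Omega_a^2}\log\frac{K-\rho}{\rho},\qquad0<\rho\le\tfrac12,
\]
satisfies $G'=F'/S$ and increases from $-\infty$. Define $A:[0,1]\to(0,1/2)$ and two thresholds, all depending on $\beta$, by
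\[
G(A(x))=G(1-\rho_+(x))-x,\qquad \alpha_-=\min_{[0,1]}A,\qquad\alpha_+=A(1).
\]

\begin{theorem}[Phase diagram]\label{thm:RPS}
Consider \eqref{RPS} with $\Omega_a>\Omega_d\ge0$. Then \eqref{H2} holds for all $\alpha,\beta\in(0,1)$.
\begin{enumerate}[(i)]
\item If $F(b)\le1-K$ or $\alpha\notin[\alpha_-,\alpha_+]$, there is a single equilibrium.
\item If $F(b)>1-K$, then $\alpha_-<\alpha_+$. For $\alpha\in(\alpha_-,\alpha_+)$ there are exactly two phases: the dilute phase $1=\max\cE$ and the dense phase $s_*=\min\cE$. We have $s_*=0$ if and only if $\alpha\ge A(0)$. The process settles in the first phase when started empty, and in the second when started full. With probability tending to one, the time needed to pass from either phase to the other lies between $e^{cN}$ and $e^{CN}$.
\item Let $F(b)>1-K$. At $\alpha=\alpha_\pm$ there is a single phase. For $\alpha\in(\alpha_-,\alpha_+)$ close enough to $\alpha_-$, the dense phase has exponentially small stationary weight. For $\alpha$ close enough to $\alpha_+$, the dilute phase has exponentially small stationary weight.
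\end{enumerate}
In particular, two phases occur for some $(\alpha,\beta)$ if and only if $\Omega_a>3\Omega_d$.
\end{theorem}

In (ii) and (iii), being in a phase $s$ means being in a sufficiently small fixed $d$-ball around $\rho^s$.

\begin{remark}
The switching simulations of \cite{RPS} use $\Omega_a=0.5$, $\Omega_d=0.1$, $\beta=0.37$ and $\alpha=0.2705$. For these rates $\alpha_-\approx0.262$ and $\alpha_+\approx0.280$, so (ii) applies. The criterion $v(0)<0<v(1)$ of \cite{RPS} describes the part $\alpha>A(0)$ of the bistable region. When $\alpha<A(0)$, the dilute phase competes with a shock localized in the bulk.
\end{remark}

\begin{remark}
We do not compute the exponential rates, nor the value of $\alpha$ at which the stationary measure changes phase. We do not prove that the switching times are asymptotically exponentially distributed, which is also expected in \cite{RPS}. Reactions with $S(1/2)=0$ are not covered.
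\end{remark}

\section{Preliminary results}\label{sec:prelim}

This section is devoted to the following statement, which requires neither \eqref{H1} nor \eqref{H2}.

\begin{proposition}\label{prop:select}
Let $\eta^N$ be arbitrary configurations and let $\mathcal A_N$ be events with $\Prob_{\eta^N}(\mathcal A_N)=e^{-o(N)}$ along a sequence of values of $N$. Along a subsequence, there are trajectories $(\eta_t^N)\in\mathcal A_N$ and an entropy solution $u$ such that $\sup_{t\le T}d(\eta^N_t,u(t))\to0$ for every $T$.
\end{proposition}

\subsection{Coupling and local limits}
Each bond $(i,i+1)$, $0\le i\le N$, carries a Poisson clock of rate $N$ with independent uniform marks $U$. A ring in the bulk triggers a jump if the jump is allowed. A ring of the first bond fills site $1$ if $U\le\alpha$, and a ring of the last bond empties site $N$ if $U>1-\beta$. Reactions are obtained by thinning a clock of rate $r_*$ at each site.

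For each rational $k\in(0,1)$, let $\xi^k$ start from $\nu_k$ and use the same bond clocks, with $\alpha$ and $1-\beta$ replaced by $k$ and with no reactions. The process $\xi^k$ is stationary.

Call a sequence of random variables $Y_N$ \emph{negligible} if for every $\eps>0$ there is $c>0$ such that $\Prob(|Y_N|>\eps)\le e^{-cN}$ for large $N$. We use two examples.
\begin{itemize}
\item A compensated sum of jumps over a bounded time interval is negligible if the jumps are $O(N^{-j})$ and their total rate is $O(N^j)$, with $j=1$ or $2$. This is the exponential martingale inequality.
\item A centred space-time average of a local function of $\xi^k$ over a macroscopic box is negligible. This follows from Hoeffding's bound on exponential moments at fixed time, and Jensen's inequality in time.
\end{itemize}
Only countably many negligible sequences occur below, because we take rational parameters, indicators of cylinders, and test functions from countable dense families. Any finite number of them are simultaneously small outside an event of probability $o(\Prob(\mathcal A_N))$. By a diagonal argument we can choose \emph{one realization in $\mathcal A_N$ for each $N$} so that all of them tend to zero. We fix these realizations. The rest of the argument is deterministic, and we pass to subsequences freely.

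Let $m^N(t,x)=\int_0^x\eta^N_t$, and let $NJ^N(t,x)$ be the number of jumps across the bond $(\lfloor Nx\rfloor,\lfloor Nx\rfloor+1)$ up to time $t$. Counting clock rings and using the balance of mass, we may assume that $m^N$ and $J^N$ converge locally uniformly to locally Lipschitz functions $m$ and $J$. Put $u(t)=\partial_xm(t,\cdot)$. This is a $d$-continuous path, and it remains to prove \eqref{ent}.

Take weak-$*$ limits of the functions $(t,x)\mapsto f(\tau_{\lceil Nx\rceil}\eta_t^N,\tau_{\lceil Nx\rceil}\xi^k_t)$ for local $f$. For almost every $(t,x)$ they define a translation invariant probability measure $\mu^k_{t,x}$ on $\{0,1\}^\Z\times\{0,1\}^\Z$, with second marginal $\nu_k$. Apply Dynkin's formula to $N^{-2}\sum_i\varphi(t,i/N)\tau_if$, with $\varphi$ supported in the interior. The reactions contribute $O(1/N)$ and the martingale tends to zero. Hence $\mu^k_{t,x}$ is stationary for the basic coupling of two TASEPs on $\Z$.

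We use two theorems of Liggett \cite[Chapter VIII, Section 3]{Lig}. A translation invariant stationary measure of TASEP is a mixture of Bernoulli measures. A translation invariant stationary measure of the basic coupling is carried by $\{\eta\le\xi\}\cup\{\eta\ge\xi\}$.

Thus the first marginal of $\mu^k_{t,x}$ is $\int\nu_\lambda\,\varpi_{t,x}(d\lambda)$, with $\varpi_{t,x}$ independent of $k$. Write $\langle\cdot\rangle$ for integration against $\varpi_{t,x}$. Under $\mu^k_{t,x}$, the density $\lambda$ of $\eta$ decides the order. If $\lambda=k$, then $\eta=\xi$. Otherwise $\eta-\xi$ has the sign of $\lambda-k$ and is nonzero on a set of positive density. Since $\nu_k$ is ergodic, $\xi$ keeps the law $\nu_k$ after conditioning on $\lambda$. Finally, compensating the jumps gives
\begin{equation}\label{current}
u=\langle\lambda\rangle,\qquad\partial_tJ=\langle F(\lambda)\rangle\qquad\text{a.e.}
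\end{equation}
For $\xi^k$ the limits corresponding to $m$ and $J$ are $kx$ and $tF(k)$.

\subsection{Entropy inequality}

\begin{lemma}\label{lem:ent}
For $k\in[0,1]$ and Lipschitz $\varphi\ge0$ with compact support in $(0,\infty)\times[0,1]$,
\begin{multline}\label{mv}
\iint\Big\langle(\lambda-k)^\pm\big[\varphi_t+(1-\lambda-k)\varphi_x\big]\pm\one_{\{\pm(\lambda-k)>0\}}S(\lambda)\varphi\Big\rangle\,dx\,dt\\
+\int\big\{(\alpha-k)^\pm\varphi(t,0)+(1-\beta-k)^\pm\varphi(t,1)\big\}\,dt\ge0 .
\end{multline}
\end{lemma}

\begin{proof}
We treat the upper sign. For the lower one, exchange positive and negative discrepancies below. Let $k$ be rational and $\varphi$ smooth, and write $\xi=\xi^k$. A \emph{discrepancy} is a site where $\eta\ne\xi$, and its sign is that of $\eta-\xi$. A \emph{positive pair} is a pair $i<j$ of positive discrepancies with no discrepancy between them. Set
\[
\Phi_t=\frac1N\sum_{\text{positive pairs }(i,j)}\ \min_{i/N\le x\le j/N}\varphi(t,x).
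\]
It vanishes at $t=0$ and for large $t$.

Fix $\ell\ge2$. Call a site $i\in(\ell,N-\ell]$ \emph{regular} if all discrepancies in $[i-\ell,i+\ell]$ have the same sign, and each of $[i-\ell,i-1]$ and $[i+2,i+\ell]$ contains one. We call this common sign the sign of $i$. All other sites are irregular.

\emph{Step 1: bulk rings.} A ring of $(i,i+1)$ leaves the discrepancies unchanged, moves one of them by one step, or annihilates two adjacent ones of opposite signs.

An annihilation does not increase $\Phi$. It can create a positive pair only if the discrepancies on both sides are positive. In that case one of them formed a positive pair with the annihilated positive discrepancy. That pair disappears, and its weight was a minimum over a smaller interval.

A move changes $\Phi$ by $O(N^{-2})$, and leaves it unchanged if $i$ is regular and negative. If $i$ is regular and positive, the moving discrepancy belongs to two positive pairs of length at most $2\ell$. Linearizing $\varphi$, we see that a step $\pm1$ changes $\Phi$ by
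\[
\pm N^{-2}\varphi_x(t,i/N)+O(\ell^2N^{-3}).
\]
At such a site, the rate of right steps minus the rate of left steps is
\[
N\big[\eta(i)(1-\eta(i+1))-\xi(i)(1-\xi(i+1))\big].
\]

\emph{Step 2: reactions.} A flip at $i$ inserts or removes one discrepancy, and changes $\Phi$ by $O(1/N)$. At a regular negative site it creates no positive pair, so $\Phi$ is unchanged.

Suppose that $i$ is regular and positive. A birth inserts a positive discrepancy and splits one pair into two. A death either removes a positive discrepancy and merges two pairs, or inserts a negative one and destroys a pair. In all three cases the change is
\[
N^{-1}(1-2\eta(i))\,\varphi(t,i/N)+O(\ell N^{-2}).
\]

\emph{Step 3: reservoirs.} A boundary ring inserts or removes a discrepancy at an end of the list of discrepancies. It can increase $\Phi$ only by inserting a positive one. At site $1$ this happens at rate at most $N(\alpha-k)^+$, and adds at most $\varphi(t,1/N)/N$. At site $N$ it happens at rate at most $N(1-\beta-k)^+$, and adds at most $\varphi(t,1)/N$.

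\emph{Step 4: limit.} Between rings, a positive pair with regular left endpoint $i$ contributes $N^{-1}(\varphi_t(t,i/N)+o(1))$ to $d\Phi/dt$. Any other pair contributes $O(1/N)$.

Sum all changes of $\Phi$, discard the annihilations, and replace the remaining upper bounds on the jumps by their compensators. The differences are negligible sequences. Now let $N\to\infty$ and then $\ell\to\infty$. On $\{\lambda\ne k\}$ the origin is almost surely regular for large $\ell$, with the sign of $\lambda-k$. On $\{\lambda=k\}$ there is no discrepancy, so only reactions contribute there. Since $F(\lambda)-F(k)=(\lambda-k)(1-\lambda-k)$, the left side of \eqref{mv} is at least
\[
-C_\varphi\iint_{\operatorname{supp}\varphi}\varpi_{t,x}(\{k\})\,dx\,dt .
\]

These errors are summable over distinct $k$. For any $k\in[0,1)$, apply the bound to a strictly decreasing sequence of rationals tending to $k$. The errors tend to zero and the left sides converge. The case $k=1$ is trivial, and Lipschitz test functions follow by approximation.
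\end{proof}

\subsection{Absence of oscillations}
The next lemma uses the order preserving property of height functions, as in \cite{Sep}.

\begin{lemma}\label{lem:height}
Let $t\ge0$, $k\in[0,1]$ and $0<2h<\min(x,1-x)$. Then
\[
J(t+h,x)-J(t,x)\ge hF(k)-\max_{|y-x|\le2h}\big\{m(t,y)-m(t,x)-k(y-x)\big\}-4r_*h^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may take all parameters rational. Let $i_0=\lfloor Nx\rfloor$. For $\tau\ge t$, let $W_\tau(i_0)$ be the number of jumps of $\xi=\xi^k$ across $(i_0,i_0+1)$ during $(t,\tau]$, minus that of $\eta$. Extend it by $W_\tau(i)-W_\tau(i-1)=\eta_\tau(i)-\xi_\tau(i)$.

A ring of $(i,i+1)$ changes only $W(i)$. It increases $W(i)$ only if $\xi$ jumps and $\eta$ does not. Then $\eta(i)=0$ or $\eta(i+1)=1$, and the new value is $W(i-1)$ or $W(i+1)$ respectively.

Start with the interval $|i-i_0|\le2hN$, and move each endpoint inwards by one whenever its bond rings. The maximum of $W$ over this interval can increase only through a reaction in the initial interval, and then by at most one. Each endpoint moves as a Poisson process of rate $N$, so $i_0$ is still in the interval at time $t+h$. There are at most $4r_*h^2N+o(N)$ such reactions. Divide by $N$ and pass to the limit.
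\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:select}]
Take $k=u(t,x)$ in Lemma \ref{lem:height} and let $h\to0$. With \eqref{current}, this gives $\langle F(\lambda)\rangle\ge F(\langle\lambda\rangle)$ almost everywhere. Strict concavity implies $\varpi_{t,x}=\delta_{u(t,x)}$.

At $t=0$ the lemma gives $\liminf_{h\to0}J(h,x)/h\ge F(u_0(x))$ for almost every $x$, where $u_0=u(0)$. We have
\[
(u-u_0)^2=F(u_0)-F(u)+F'(u_0)(u-u_0).
\]
Fatou's lemma and weak continuity therefore show that $h^{-1}\int_0^h\|u(t)-u_0\|_{L^2}^2\,dt\to0$. Multiplying a test function by $\min(t/h,1)$ in \eqref{mv} now produces the initial term of \eqref{ent}.

It remains to replace $\alpha$ by $a$ when $\alpha>1/2$. For the lower sign this weakens the inequality. For the upper sign, multiply the test function by $\min(x/h,1)$, use
\[
(u-k)^+(1-u-k)\le(1/2-k)^+,
\]
and let $h\to0$. The replacement of $1-\beta$ by $b$ is symmetric.
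\end{proof}

\section{Reduction to a single shock}\label{sec:shock}

In this section we assume \eqref{H1}, and $u$ is any entropy solution.

\subsection{Comparison with stationary profiles}

\begin{lemma}\label{lem:comp}
Fix a sign. Let $w$ be an absolutely continuous profile with $F(w)$ Lipschitz, and put $U=(u-w)^\pm$. Let $\psi\ge0$ be Lipschitz and vanish for $x$ outside an interval on which $\pm(F(w)'-S(w))\ge0$ almost everywhere. Suppose that $U\psi=0$ at $t=0$, and that
\[
(a-w(0))^\pm\psi(t,0)=(b-w(1))^\pm\psi(t,1)=0\quad\text{for all }t.
\]
Then, for every $T>0$,
\[
\int_0^T\!\!\int_0^1U\psi\le Te^{LT}\int_0^T\!\!\int_0^1U\big[\psi_t+(1-u-w)\psi_x\big]^+ .
\]
\end{lemma}

\begin{proof}
We double the space variable as in \cite{Kru}, and treat the upper sign. Extend $w$ by constants and let $\omega_h$ be a mollifier. In \eqref{ent} take $k=w(y)$ and the test function $\varphi(t,x)\omega_h(x-y)$, with $\varphi=e^{-Lt}(T-t)^+\psi$. Integrate over $y$.

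The flux is $F(u\vee w(y))-F(w(y))$, and its derivative in $y$ is $-\one_{\{u>w(y)\}}F(w)'(y)$. Integrate by parts the term containing $\omega_h'$ and add it to the source term. The resulting integrand is
\[
\one_{\{u>w(y)\}}\big[S(u)-F(w)'(y)\big]\varphi\,\omega_h\le L(u-w(y))^+\varphi\,\omega_h .
\]
This bound may fail only for $x$ within $O(h)$ of the ends of the interval, which gives an error $O(h)$. Letting $h\to0$, we obtain
\[
\iint U\big[\varphi_t+(1-u-w)\varphi_x+L\varphi\big]\ge0,
\]
and the claim follows from the form of $\varphi$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $y\in X$.
\begin{enumerate}[(i)]
\item If $u(0)\le\rho^y$, and $y=0$ or $v(y)\ge0$, then $u(t)\le\rho^y$ for all $t$. This remains true if $u$ is a solution for a smaller entry rate.
\item If $u(0)\ge\rho^y$, and $y=1$ or $v(y)\le0$, then $u(t)\ge\rho^y$ for all $t$. This remains true if $u$ is a solution for a larger entry rate.
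\end{enumerate}
In particular, $u(t)=\rho^y$ for all $t$ if $y\in\cE$ and $u(0)=\rho^y$.
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:comp} with the upper sign, $w=\rho_+$ and $\psi=1$ gives $u\le\rho_+$. If $y>0$, apply it again with $w=\rho_-$ and $\psi=\min(1,(y-x)^+/h)$. Since $1-u-\rho_-\ge v$, the right side is at most a constant times $\max_{[y-h,y]}v^-$. This tends to zero with $h$, so $u\le\rho_-$ on $[0,y]$.

(ii) We have $F(\rho_-)'\le S(\rho_-)$ on all of $[0,1]$, by \eqref{H1}. The lower sign with $w=\rho_-$ and $\psi=1$ gives $u\ge\rho_-$. If $y<1$, take next $w=\rho_+$ and $\psi=\min(1,(x-y)^+/h)$, and use $1-u-\rho_+\le v$.

In both parts, the boundary terms still vanish after the stated change of entry rate.
\end{proof}

\subsection{Characteristics}
We use the following classical facts about bounded entropy solutions with a strictly concave flux and a smooth source; see \cite{Ole}, \cite{Daf77} and \cite[Section 11.9]{Daf}. They are usually stated on the line, and they apply in the interior of our strip by finite speed of propagation \cite{Kru}.

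For every $t>0$, the profile $u(t)$ has locally bounded variation in $(0,1)$. Let $x$ be one of its continuity points, and solve \eqref{char} backwards from $\gamma(t)=x$, $\zeta(t)=u(t,x)$. Let $t_0$ be the last time before $t$ at which $\gamma\in\{0,1\}$, with $t_0=0$ if there is no such positive time. Then
\begin{equation}\label{genuine}
u(\tau,\gamma(\tau)-)=u(\tau,\gamma(\tau)+)=\zeta(\tau),\qquad t_0<\tau\le t .
\end{equation}

\begin{lemma}\label{lem:boundary}
Suppose that $t_0>0$. If $\gamma(t_0)=0$, then $\zeta(t_0)=a$. If $\gamma(t_0)=1$, then $\zeta(t_0)=b$.
\end{lemma}

\begin{proof}
We treat the left boundary. The argument does not use \eqref{H1}, so the right boundary follows by symmetry.

Let $0<k<a$ and $\sigma=1-2k$. Take $w(x)=k-Cx$ on a small interval $[0,\theta]$, with $C\sigma\ge\max|S|$, and extend it by a constant. Then $F(w)'\le S(w)$ on $[0,\theta]$, and $1-u-w\ge\sigma$ wherever $u<w$. Lemma \ref{lem:comp} with the lower sign and $\psi(\tau,x)=(\min(\sigma\tau,\theta)-x)^+$ gives $u\ge w$ near $(t_0,0)$. Hence $\zeta(t_0)\ge k$ for every such $k$, and so $\zeta(t_0)\ge a$.

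For the reverse inequality, let $t_1>t_0$ be close to $t_0$. Use \eqref{ent} with the upper sign, $k=a$, and the test function
\[
\one_{\{\tau>t_0\}}(t_1-\tau)^+\min\big(1,(\gamma(\tau)-x)^+/h\big).
\]
The derivative of $(t_1-\tau)^+$ gives a nonpositive term, and the source term is $O((t_1-t_0)^3)$. Moreover,
\[
(\zeta-a)^+\big[\gamma'-(1-\zeta-a)\big]=-\big((\zeta-a)^+\big)^2 .
\]
Letting $h\to0$ and using \eqref{genuine}, we find
\[
\int_{t_0}^{t_1}(t_1-\tau)\big((\zeta(\tau)-a)^+\big)^2\,d\tau\le C(t_1-t_0)^3 .
\]
Letting $t_1\downarrow t_0$ gives $\zeta(t_0)\le a$.
\end{proof}

\begin{proposition}\label{prop:shock}
There is $T_0$, depending only on $S$, such that every entropy solution satisfies
\[
u(t)=\rho^{y(t)},\qquad t\ge T_0,
\]
for a continuous function $y$ with values in $X$. Whenever $0<y(t)<1$, we have $y'(t)=v(y(t))$. The function $y$ cannot stay at $0$ or at $1$ during a time interval unless that endpoint belongs to $\cE$.
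\end{proposition}

\begin{proof}
Choose $\theta,\sigma>0$ with $S\ge\sigma$ on $[\frac12-\theta,\frac12+\theta]$. Along a characteristic, $\zeta$ is monotone and spends time at most $2\theta/\sigma$ in this interval. Before and after that, $\gamma$ is monotone with speed at least $2\theta$. No characteristic can therefore remain in $(0,1)$ for longer than $T_1=2\theta/\sigma+1/\theta$.

For $t>T_1$, call a continuity point of $u(t)$ of \emph{left} or \emph{right} type according to the boundary from which its characteristic comes. By Lemma \ref{lem:boundary}, $u(t,x)=\rho_+(x)$ at points of right type. At points of left type, $(x,u(t,x))$ lies on the orbit issued from $(0,a)$, and in particular $x\le x_*$. There are no such points when $a=1/2$, since that orbit immediately leaves the strip.

If $0<x_*<1$, the left orbit turns back at $(x_*,1/2)$. A characteristic satisfying \eqref{genuine} cannot reach this turning point at a time $\tau>T_1$. Indeed, all continuity points to the right of $x_*$ are of right type, so
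\[
u(\tau,x_*+)=\rho_+(x_*)>1/2 .
\]
Hence, for $t>2T_1$, we have $u(t,x)=\rho_-(x)$ at every point of left type.

A point of right type cannot lie to the left of a point of left type. Otherwise their characteristics would meet inside the strip. They would have the same value there by \eqref{genuine}, and would then coincide by uniqueness for \eqref{char}. This proves that $u(t)=\rho^{y(t)}$ for $t\ge T_0:=2T_1+1$. The function $y$ is continuous because $y\mapsto\int\rho^y$ is continuous and strictly decreasing.

When $0<y<1$, the Rankine--Hugoniot relation gives
\[
y'=\frac{F(\rho_+(y))-F(\rho_-(y))}{\rho_+(y)-\rho_-(y)}=v(y).
\]
Suppose that $y=0$ on a time interval. Use \eqref{ent} with the upper sign, $k=a$ and $\varphi=g(t)(1-x/h)^+$, where $g$ is supported in that interval. As $h\to0$ we obtain $(\rho_+(0)-a)v(0)\le0$, so $0\in\cE$. Similarly, if $y=1$ on an interval, then $(b-\rho_-(1))v(1)\ge0$. This implies $v(1)\ge0$, because $b=\rho_-(1)$ forces both to equal $1/2$.
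\end{proof}

\section{Proof of Theorems \ref{thm:meta} and \ref{thm:stat}}\label{sec:proof}

Write $B(y,\delta)=\{\eta:d(\eta,\rho^y)\le\delta\}$, and note that $d(\rho^y,\rho^{y'})\le|y-y'|$. We give paths on $[0,T]$ the uniform distance associated with $d$.

\begin{lemma}\label{lem:transfer}
Let $\mathcal C$ be a closed set of profiles and $\mathcal O$ an open set of paths on $[0,T]$. Suppose that every entropy solution starting in $\mathcal C$ belongs to $\mathcal O$. Then there are $\delta,c>0$ such that, for large $N$,
\[
\Prob_\eta\big((\eta_t)_{t\le T}\notin\mathcal O\big)\le e^{-cN}\qquad\text{whenever }d(\eta,\mathcal C)\le\delta .
\]
\end{lemma}

\begin{proof}
Otherwise there are $N_n\to\infty$ and configurations within $1/n$ of $\mathcal C$ for which this probability exceeds $e^{-N_n/n}$. Proposition \ref{prop:select} then gives trajectories outside $\mathcal O$ that converge to an entropy solution starting in $\mathcal C$. This contradicts the openness of $\mathcal O$.
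\end{proof}

\subsection{Exponential lifetimes}

\begin{lemma}\label{lem:trap}
For $s\in\cP$ and $\eps>0$ there are $\delta,T,c>0$ such that, for large $N$ and all $\eta\in B(s,\delta)$,
\begin{equation}\label{trap}
\Prob_\eta\Big(\sup_{t\le T}d(\eta_t,\rho^s)>\eps\ \text{ or }\ \eta_T\notin B(s,\delta)\Big)\le e^{-cN}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{H2}, there is a compact interval $I$ of length less than $\eps$, which is a neighbourhood of $s$ in $X$, such that $v(y)(s-y)>0$ on $I\setminus\{s\}$. Choose $\eps'<\eps$ so that $d(\rho^y,\rho^s)\le\eps'$ implies $y\in I$.

The only entropy solution starting from $\rho^s$ is constant, by Lemma \ref{lem:order}. Lemma \ref{lem:transfer} therefore gives $\delta>0$ such that, from $B(s,\delta)$, the event
\begin{equation}\label{early}
\sup_{t\le T_0}d(\eta_t,\rho^s)>\eps'
\end{equation}
has exponentially small probability.

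Consider an entropy solution that does not satisfy \eqref{early}. It has $y(T_0)\in I$. By Proposition \ref{prop:shock}, its shock then remains in $I$ and is within $\delta/2$ of $s$ at a time $T$ that does not depend on the solution. Thus every entropy solution belongs to the union of the open set \eqref{early} and the open set
\[
\Big\{\sup_{t\le T}d(u(t),\rho^s)<\eps,\ d(u(T),\rho^s)<\delta\Big\}.
\]
Apply Lemma \ref{lem:transfer} to this union, with $\mathcal C$ the set of all profiles.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meta}]
(i) By \eqref{trap} and the Markov property, the probability of leaving $B(s,\eps)$ before time $nT$ is at most $ne^{-cN}$. Take $n$ of order $e^{cN/3}$ and decrease $c$.

(ii) If $s=\max\cE$, then $v<0$ on $(s,x_*]$. A solution starting from the zero profile has $y(t)\ge s$ by Lemma \ref{lem:order}. It is therefore within $\delta/2$ of $\rho^s$ at a fixed time. Lemma \ref{lem:transfer} and (i) give the claim. If $s=\min\cE$, then $v>0$ on $[0,s)$, and the same argument applies to the full profile. If $\cE=\{s\}$, both sign conditions hold and every solution approaches $\rho^s$, uniformly in its initial profile.

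(iii) The lower bound follows from (i), applied to two phases with disjoint balls.

For the upper bound, let $T=8/\beta$. With probability at least $e^{-(1+r_*)NT}$, there is no entry attempt and no ring of a reaction clock during $[0,T]$. On this event the time needed to empty the system is at most a last passage time. The corresponding maximum runs over at most $4^N$ paths, each a sum of at most $2N$ independent exponential variables of rate at least $\beta N$. It exceeds $T$ with probability at most
\[
4^N2^{2N}e^{-\beta NT/2}=(16e^{-4})^N .
\]
Hence
\begin{equation}\label{doeblin}
\min_\eta\Prob_\eta(\eta_T\text{ is empty})\ge e^{-CN},
\end{equation}
and Doeblin's argument gives the upper bound. By exchanging particles and holes, \eqref{doeblin} also holds for the full configuration, with $T=8/\alpha$.
\end{proof}

\subsection{The stationary measure}
Changing the entry rate changes only the intensity of one Poisson process. The Cauchy--Schwarz inequality thus gives, for events $\mathcal A$ determined by time $T$,
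\begin{equation}\label{tilt}
\Prob_\eta^{\alpha_1}(\mathcal A)^2\le\Prob_\eta^{\alpha_2}(\mathcal A)\exp\big\{NT(\alpha_1-\alpha_2)^2/\alpha_2\big\}.
\end{equation}
We use this to push the shock away from equilibria that are not phases.

\begin{proof}[Proof of Theorem \ref{thm:stat}]
For $s\in\cP$, let $\delta_s$ be the radius given by Lemma \ref{lem:trap}, and let $c$ be the smallest of the exponents. Put $\mathcal B=\bigcup_{s\in\cP}B(s,\delta_s)$. By \eqref{tilt}, the bound \eqref{trap} holds with $c/3$ in place of $c$ for all entry rates close enough to $\alpha$.

\emph{Step 1: leaving an equilibrium $z\in\cE\setminus\cP$.} If such a point exists, then $\alpha<1/2$ and $v(z)=0$. Either $v<0$ immediately to the left of $z$, or $v>0$ immediately to its right.

In the first case, let $s$ be the smallest point such that $v\le0$ on $[s,z]$. This is a phase. Take $\alpha_1=\alpha+h$ with $h>0$ small, and use the index $1$ for objects associated with $\alpha_1$. By \eqref{H1}, the derivative of $S(\rho)/(1-2\rho)$ is bounded below on $[0,1/2)$. Gronwall's lemma therefore gives $\kappa>0$, independent of $h$, such that
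\[
\rho_{-,1}-\rho_-\ge\kappa h,\qquad v_1\le v-\kappa h\qquad\text{on }X_1 .
\]

Consider an entropy solution for $\alpha_1$ starting from $\rho^z$, with shock position $y_1(t)$. Lemma \ref{lem:order}(ii), for the barrier $\rho^z$, gives $y_1(t)\le z$. If $s>0$, fix $z'\in X\cap(s-\delta_s/4,s)$ with $v(z')>0$. If $s=0$, put $z'=0$. For small $h$, Lemma \ref{lem:order}(i) applies to the barrier $\rho_1^{z'}\ge\rho^z$, and gives $y_1(t)\ge z'$. Since $v_1\le-\kappa h$ on $[s,z]\cap X_1$, we obtain
\[
y_1(T_h)\in[z',s],\qquad T_h=T_0+\frac1{\kappa h}.
\]
For small $h$, the solution at time $T_h$ is thus at distance less than $\delta_s$ from $\rho^s$.

In the second case, let $s$ be the largest point of $X$ such that $v\ge0$ on $[z,s]$, and take $\alpha_1=\alpha-h$. The same argument applies with the two parts of Lemma \ref{lem:order} interchanged.

In both cases Lemma \ref{lem:transfer} gives $\delta'>0$, depending on $h$, such that $\Prob_\eta^{\alpha_1}(\eta_{T_h}\in\mathcal B)\ge1/2$ on $B(z,\delta')$. Since $h^2T_h=O(h)$, inequality \eqref{tilt} yields
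\begin{equation}\label{escape}
\Prob_\eta^{\alpha'}(\eta_{T_h}\in\mathcal B)\ge e^{-C_1hN},\qquad\eta\in B(z,\delta'),\quad|\alpha'-\alpha|\le h,
\end{equation}
for large $N$, with $C_1$ independent of $h$. Fix $h$ so small that $(C_1+1)h\le c/12$. Then fix $\delta'\le\min_s\delta_s$ so that \eqref{escape} holds for every $z\in\cE\setminus\cP$.

\emph{Step 2: reaching an equilibrium.} Outside a neighbourhood of $\cE$ in $X$, the speed $|v|$ is bounded below. By Proposition \ref{prop:shock}, there is $T'$ such that every entropy solution for $\alpha$ comes within $\delta'/2$ of some $\rho^z$, $z\in\cE$, before time $T'$. By Lemma \ref{lem:transfer}, the process hits $\bigcup_{z\in\cE}B(z,\delta')$ before $T'$ with probability at least $1/2$, from any configuration. Choose $\theta\le h$ small enough. By \eqref{tilt}, this probability is at least $e^{-hN}$ for all entry rates $\alpha'$ with $|\alpha'-\alpha|\le\theta$.

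\emph{Step 3: conclusion.} For such $\alpha'$, and from any configuration, the process hits $\mathcal B$ within time $T'+T_h$ with probability at least $e^{-cN/12}$. It therefore hits $\mathcal B$ before $t_N=e^{cN/6}$, except with superexponentially small probability. After that, it leaves the corresponding ball $B(s,\eps)$ before $t_N$ with probability $O(t_Ne^{-cN/3})$. So
\[
\max_\eta\Prob_\eta^{\alpha'}\Big(\min_{s\in\cP}d(\eta_{t_N},\rho^s)>\eps\Big)\le e^{-cN/7}
\]
for large $N$. Integrate over $\eta$ against $\pi_N^{\alpha'}$.
\end{proof}

\section{The reaction $A\varnothing A\rightleftharpoons AAA$}\label{sec:RPS}

\begin{proof}[Proof of Theorem \ref{thm:RPS}]
If $\alpha\ge1/2$, then $X=\cE=\{0\}$ and $\alpha>\alpha_+$. Suppose that $\alpha<1/2$. Then $G(\rho_-(x))=G(\alpha)+x$ on $X$, so
\begin{equation}\label{sign}
v(x)\text{ has the sign of }A(x)-\alpha,\qquad x\in X .
\end{equation}
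Outside $X$ we have $G(\alpha)+x>G(1/2)$, and hence $A(x)<\alpha$.

Put $q=1-\rho_+(x)$. For $x<1$, differentiation gives
\[
\frac d{dx}G(A(x))=\frac{S(1-q)-S(q)}{S(q)}
=\frac{(\Omega_a+\Omega_d)(1-2q)}{S(q)}\big[F(\rho_+(x))-(1-K)\big].
\]
Thus $A'$ has the sign of $F(\rho_+)-(1-K)$.

Suppose that $F(b)\le1-K$. If $b<K$, then $\rho_+>b$ on $[0,1)$, so $F(\rho_+)<1-K$ there. If $b\ge K$, then $K<1$ and $\rho_+\ge K$, so $F(\rho_+)\le K(1-K)<1-K$. In both cases $A$ is strictly decreasing. By \eqref{sign}, there is exactly one equilibrium.

Suppose now that $F(b)>1-K$. Then $b<K$, so $\rho_+$ is strictly decreasing and $F(\rho_+)$ is strictly increasing. Hence there is $x_0\in[0,1)$ such that $A$ strictly decreases on $[0,x_0]$ and strictly increases on $[x_0,1]$. In particular $\alpha_-=A(x_0)<\alpha_+$. In every case $v$ has at most two zeros, which proves \eqref{H2}. We read off the following from \eqref{sign}.
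\begin{itemize}
\item If $\alpha<\alpha_-$, then $v>0$ and $\cE=\{1\}$.
\item If $\alpha>\alpha_+$, then $\{A>\alpha\}$ is empty or an initial interval, and $\cE$ is a single point.
\item If $\alpha_-<\alpha<\alpha_+$, then $v$ changes from negative to positive at exactly one point of $(x_0,1)$. The phases are $1$ and $s_*$. Here $s_*=0$ if $\alpha\ge A(0)$, and otherwise $s_*$ is the zero of $v$ in $(0,x_0)$.
\item If $\alpha=\alpha_-$, the only phase is $1$. If $\alpha=\alpha_+$, the only phase is $s_*$, defined as above.
\end{itemize}
This proves (i) and the description of the phases in (ii).

The behaviour from the empty and full configurations is Theorem \ref{thm:meta}(ii), and the lower bound on the passage times is Theorem \ref{thm:meta}(i). By \eqref{doeblin} and its counterpart, the empty and full configurations are each visited within time $e^{CN}$ with probability tending to one, after increasing $C$. Theorem \ref{thm:meta}(ii) then gives the upper bound.

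For (iii), apply Theorem \ref{thm:stat} at $\alpha=\alpha_-$ and at $\alpha=\alpha_+$. The two phase profiles depend continuously on $\alpha$, and their distance stays bounded below as $\alpha$ approaches either threshold. So a small ball around the disappearing phase is disjoint from a small ball around the surviving one.

Finally, $F(b)\le1/4$, with equality for $\beta\ge1/2$. The condition $F(b)>1-K$ can therefore be met if and only if $K>3/4$, that is, $\Omega_a>3\Omega_d$.
\end{proof}

\end{document}
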